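\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Cor}[Lemma]{Corollary}
\newtheorem{Th}[Lemma]{Theorem}
\newtheorem{Prop}[Lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Lemma]{Definition}
\theoremstyle{remark}
\newtheorem{Rk}[Lemma]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\Fu}{\mathcal F}
\newcommand{\St}{\mathcal S}

\title{\bf Sharp thresholds between front blocking and complete invasion in widening cylinders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a bistable front that enters a rotationally symmetric domain with nondecreasing cross section. Berestycki, Bouhours and Chapuisat asked whether blocking and propagation are separated by a sharp threshold along monotone families of domains. We first prove that, for every shape of the opening and in every dimension, there is a critical inlet radius: the front is blocked up to this radius and invades the whole domain beyond it. Next we prove that conical openings also have a critical angle, and we identify the optimal radius that guarantees invasion of all convex openings. Finally we show that the answer is negative for dilations. As a suitable abruptly widening cylinder is scaled up, the front passes, is then blocked, and then passes again.
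\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{The problem}
Let $N\ge2$ and let $f$ be a bistable nonlinearity. We study the equation
\begin{equation}\label{problem}
\begin{cases}
\partial_tu-\Delta u=f(u)&\text{in }\R\times\Omega,\\
\partial_\nu u=0&\text{on }\R\times\partial\Omega,
\end{cases}
\end{equation}
in a \emph{widening cylinder}, by which we mean a domain
\[
\Omega=\Omega_h=\{(x_1,x')\in\R\times\R^{N-1}:\ |x'|<h(x_1)\}
\]
whose \emph{profile} $h:\R\to(0,+\infty]$ is nondecreasing, left-continuous and equal to a finite constant $R$ on $(-\infty,0]$. We call $R$ the \emph{inlet radius}. Corners, vertical walls and infinite sections are allowed.

An \emph{incoming front} is an entire solution $0\le u\le1$ of \eqref{problem} such that
\begin{equation}\label{past}
u(t,x)-\varphi(x_1-ct)\to0\quad\text{as }t\to-\infty,\text{ uniformly in }\Omega,
\end{equation}
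where $\varphi(x_1-ct)$ is the planar front from $1$ to $0$. Incoming fronts exist, and they all have the same limit $u_\infty$ as $t\to+\infty$ (Proposition \ref{limit}).

\begin{Def}[Blocking and complete invasion]
The front is \emph{blocked} if $u_\infty\to0$ uniformly as $x_1\to+\infty$. The invasion is \emph{complete} if $u_\infty\equiv1$.
\end{Def}

Berestycki, Bouhours and Chapuisat \cite{BBC} proved that a very narrow inlet with an abrupt opening blocks the front and that a very wide inlet does not. They left open whether, along a monotone one-parameter family of domains, the behaviour changes at a single critical value. We show that the answer depends on the family.
\begin{itemize}
\item There is a sharp threshold when a constant is added to an \emph{arbitrary} profile.
\item There is a sharp threshold in the opening angle of a funnel.
\item For a junction of two straight cylinders there is a sharp threshold in each of the two radii.
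\item There need not be a threshold when such a junction is dilated.
\end{itemize}

\subsection{Previous mathematical results}
Blocking at a sudden enlargement was proved by Chapuisat and Grenier \cite{CG} for rectangular sections. In \cite{BBC}, Theorem 1.8 gives blocking by a passage of small measure. Theorems 1.12 and 1.13 there give complete invasion of domains that contain a sufficiently wide cylinder and are either star-shaped about the axis, or increasing and eventually convex. Nothing is asserted between these regimes.

Hamel and Zhang \cite{HZ} studied a cylinder of radius $R$ smoothly joined to a cone of angle $\alpha$. Assuming $f'(\theta)>0$, where $\theta$ is the middle zero of $f$, they proved that the front is either blocked or invades completely. They obtained invasion for large $R$, blocking for small $R$ when $N\ge3$, and the openness of the set of invaded parameters. They conjectured the existence of a critical radius and of a critical angle. Berestycki, Hamel and Matano \cite{BHM2} proved a dichotomy and a closedness property for perforated walls, and characterised $u_\infty$ as a minimal solution. We use this characterisation throughout.

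Sharp criteria are known in one-dimensional models, where a phase plane analysis is available; see Pauwelussen \cite{P}, and \cite{MJ} and its references for metric graphs. In higher dimensions, critical widths and angles have been observed numerically \cite{FK,CCGS}, also in a related model with a moving habitat \cite{RRBK}. To our knowledge their existence had not been proved. The difficulty is that solutions of Neumann problems are not monotone with respect to the domain.

We compare different domains by controlling the direction of the gradient. The invariance of a cone of gradients under Neumann heat flows is a known tool for planar ``lip domains'' in the hot spots problem \cite{AB,Ro}; see also \cite{At} for some semilinear equations. Here we establish it for widening cylinders in all dimensions, and for funnels we add a monotonicity under rotations about a point of the wall.

\subsection{Notations and assumptions}
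As in \cite{BBC}, $f\in C^{1,1}([0,1])$ and there is $\theta\in(0,1)$ such that
\begin{gather*}
f(0)=f(\theta)=f(1)=0,\qquad f'(0)<0,\qquad f'(1)<0,\\
f<0\text{ in }(0,\theta),\qquad f>0\text{ in }(\theta,1),\qquad\int_0^1f>0.
\end{gather*}
We extend $f$ linearly outside $[0,1]$ and put $F(s)=-\int_0^sf$. Thus $F>0$ on $(0,\theta]$, $\max_{[0,1]}F=F(\theta)$ and $F(1)<0$. We fix $\delta\in(0,\theta)$, $\gamma>0$ and $K>0$ such that
\[
f'\le-\gamma\ \text{ on }[0,\delta]\cup[1-\delta,1],\qquad |f'|\le K.
\]
The planar front satisfies $\varphi''+c\varphi'+f(\varphi)=0$, $\varphi'<0$ and $c>0$, and it converges exponentially to $1$ at $-\infty$ and to $0$ at $+\infty$ \cite{FM}.

Centred balls of $\R^N$ and $\R^{N-1}$ are denoted by $B_R$ and $B'_R$, with $B'_\infty=\R^{N-1}$. We write $r=|x'|$, and $v(x_1,r)$ for a function invariant under the isometries that fix the axis. Such a function is called \emph{monotone} if it is nonincreasing in both $x_1$ and $r$.

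Let $R_0$ be the smallest radius for which
\[
-\Delta\zeta=f(\zeta),\quad0<\zeta<1\ \text{ in }B_{R_0},\qquad\zeta=0\ \text{ on }\partial B_{R_0}
\]
has a solution \cite{BL,BBC}. We fix one, which is radially decreasing \cite{GNN}, and extend it by $0$.

A widening cylinder is a uniformly Lipschitz domain. In the variables $(x_1,r)$ its outer normal is $\nu=(-\sin\Theta,\cos\Theta)$ almost everywhere, with $\Theta\in[0,\pi/2]$. Equations are understood in the weak sense. A \emph{test function} is a nonnegative Lipschitz function on $\R^N$ with compact support. A \emph{supersolution} is a function $v\in H^1_{loc}(\overline\Omega)$ with values in $[0,1]$ such that
\[
\int_\Omega\nabla v\cdot\nabla\xi\ge\int_\Omega f(v)\xi\quad\text{for all test functions }\xi.
\]
Subsolutions and solutions are defined likewise. They are stationary unless stated otherwise. We use the comparison principle for bounded functions, and the local boundedness, H\"older and weak Harnack estimates \cite[Chapter 8]{GT}, which hold up to the boundary by flattening and reflection. Where the boundary is $C^{1,1}$ we also use $W^{2,q}$ estimates \cite{Gr}.

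\subsection{Main results}
The first theorem excludes partial invasion.

\begin{Th}[Dichotomy]\label{dichotomy}
In every widening cylinder $u_\infty$ is monotone, and either the front is blocked or the invasion is complete.
\end{Th}

Our main result closes the gap between the blocking and invasion theorems of \cite{BBC} for every shape of the opening.

\begin{Th}[Critical radius]\label{radius}
Let $g:\R\to[0,+\infty]$ be nondecreasing, left-continuous, zero on $(-\infty,0]$ and not identically zero. There is $R_c(g)\in(0,R_0)$ such that, in $\Omega_{R+g}$, the front is blocked if $0<R\le R_c(g)$ and the invasion is complete if $R>R_c(g)$.
\end{Th}

We turn to conical openings. For $\ell\ge0$ and $\alpha\in(0,\pi/2]$, the \emph{funnel} $\Fu_\ell(R,\alpha)$ is the widening cylinder whose wall, in the $(x_1,r)$ plane, has three parts: the half-line $\{x_1\le0,\ r=R\}$, a tangent circular arc of radius $\ell$ turning through the angle $\alpha$, and a half-line of direction $(\cos\alpha,\sin\alpha)$. Thus $\Fu_0(R,\alpha)$ has the profile $R+x_1^+\tan\alpha$, and $\Fu_0(R,\pi/2)$ is a tube opening into a half-space.

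\begin{Th}[Critical angle]\label{angle}
Fix $\ell\ge0$. There are a nondecreasing right-continuous function $\rho_\ell$ on $(0,\pi/2]$ and a constant $c_\ell>0$, with
\[
c_\ell\sin\alpha\le\rho_\ell(\alpha)<R_0\sin\alpha,
\]
such that the front is blocked in $\Fu_\ell(R,\alpha)$ if and only if $R\le\rho_\ell(\alpha)$.

Hence, if $R>\rho_\ell(\pi/2)$, the invasion is complete for all angles. If $R\le\rho_\ell(\pi/2)$, there is $\alpha_c\in(0,\pi/2]$ such that the invasion is complete for $\alpha<\alpha_c$ and the front is blocked for $\alpha\ge\alpha_c$.
\end{Th}

This proves both parts of the conjecture of Hamel and Zhang for exact cones and for circularly rounded junctions. The same method gives the best possible radius for convex openings.

\begin{Cor}[Optimal radius for convex openings]\label{convex}
Let $\Omega$ be a widening cylinder with inlet radius $R$ such that $\Omega\cap\{x_1>0\}$ is convex. If $R>R_*:=\rho_0(\pi/2)$, the invasion is complete. More generally, it is complete if $\Omega\subset\Fu_0(R,\alpha)$ and $R>\rho_0(\alpha)$. These bounds cannot be lowered, and $R_*<R_0$.
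\end{Cor}

Finally, for $0<R\le H<\infty$, let $\St(R,H)$ be the widening cylinder with profile $R$ for $x_1\le0$ and $H$ for $x_1>0$. Define $p_\pm>0$ and $k_*\in(0,1)$ by
\begin{equation}\label{kstar}
p_+^2=2F(\theta),\qquad p_-^2=2\bigl(F(\theta)-F(1)\bigr),\qquad k_*^{N-1}=p_+/p_-.
\end{equation}
The ratio $k_*$ is the threshold of the one-dimensional model; compare \cite{P}.

\begin{Th}[Abrupt widening, and no threshold for dilations]\label{step}
\begin{enumerate}
\item[]
\item[(i)] There is a nondecreasing $1$-Lipschitz function $\sigma$ on $(0,\infty)$, with $0<\sigma(H)<\min(H,R_0)$, such that the front is blocked in $\St(R,H)$ if and only if $R\le\sigma(H)$.
\item[(ii)] Assume $f'(\theta)>0$. Then $\sigma(H)/H\to k_*$ as $H\to0$, and there is $c_0>0$ such that $\sigma(H)\ge k_*H+c_0H^3$ for all small $H$.
\item[(iii)] Assume $f'(\theta)>0$. There are $k\in(0,1)$ and $\lambda_0>0$ such that, in the increasing family of domains $\lambda\St(k,1)$, the front is blocked for $\lambda=\lambda_0$, whereas the invasion is complete for all small $\lambda$ and for all large $\lambda$.
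\end{enumerate}
\end{Th}

\begin{Rk}
Three questions are not settled here. Our proofs need the rotational symmetry. The junction in \cite{HZ} is an unspecified $C^{2,\beta}$ curve: Theorem \ref{radius} applies to any fixed such junction, but we obtain the critical angle only for the junctions of Theorem \ref{angle}. Lastly, we do not know whether $R>R_*$ implies invasion for nonconvex openings.
\end{Rk}

Section \ref{sec:interp} comments on the meaning of the results. Section \ref{sec:limit} constructs and characterises $u_\infty$. The monotonicity properties are proved in Section \ref{sec:mono} and used in Section \ref{sec:comp} to compare domains. Section \ref{sec:dich} proves Theorem \ref{dichotomy}. Section \ref{sec:block} proves Theorems \ref{radius} and \ref{angle} and Corollary \ref{convex}, and Section \ref{sec:step} proves Theorem \ref{step}.

\section{Interpretation of the results}\label{sec:interp}
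Simulations of a cardiac strand that opens into a large mass of tissue report a critical diameter for conduction block \cite{FK}. Theorem \ref{radius} shows that, in the bistable model, this quantity is well defined for every symmetric widening junction. One blocked radius and one invaded radius always bracket it.

Dilating the domain by $\lambda$ amounts to dividing the diffusion coefficient by $\lambda^2$. Theorem \ref{step}\,(iii) therefore says that, in a fixed domain, stronger diffusion can release a blocked front. The reason is that the flow lines must spread out behind the aperture. This creates an extra resistance, so that $u$ drops across the junction and the inlet supplies less flux. The effect favours blocking, and it disappears in the thin limit.

\section{The incoming front and its limit}\label{sec:limit}
We call a supersolution \emph{admissible} if it tends to $1$ uniformly as $x_1\to-\infty$. The next proposition adapts results of \cite{BHM1,BBC,BHM2} to our nonsmooth domains.

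\begin{Prop}\label{limit}
An incoming front exists. Every incoming front converges locally uniformly, as $t\to+\infty$, to a solution $u_\infty$ which is the smallest admissible supersolution.

Moreover there is a nonincreasing Lipschitz function $z(x_1)$, independent of $\Omega$ and zero for $x_1\ge0$, such that $z_a=z(\cdot+a)$ is a subsolution for all $a\ge0$ and $u_\infty$ is the smallest solution above $z$.
\end{Prop}

\begin{proof}
\emph{Existence.} Since $\nu_1\le0$, the function $\varphi(x_1-ct)$ is a supersolution of \eqref{problem}. In the manner of \cite{FM}, let
\[
w^-(t,x_1)=\bigl(\varphi(x_1-ct+\Lambda e^{\kappa t})-e^{\kappa t}\bigr)^+ .
\]
We take $\kappa>0$ so small that $\varphi(-ct)\le e^{\kappa t}$ for very negative $t$. Then $w^-$ vanishes for $x_1\ge0$. Where $w^->0$,
\[
\partial_tw^--\Delta w^--f(w^-)=(\Lambda\varphi'-1)\kappa e^{\kappa t}+f(\varphi)-f(\varphi-e^{\kappa t}).
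\]
Let $e^{\kappa t}\le\delta/2$. The last difference is nonpositive if $\varphi\le\delta$ or $\varphi\ge1-\delta/2$. Otherwise it is at most $Ke^{\kappa t}$, and $\varphi'$ is bounded away from $0$. So, for large $\Lambda$, $w^-$ is a subsolution of \eqref{problem} for $t\le t_0$, with $t_0$ independent of $\Omega$. The solutions starting from $w^-(-n,\cdot)$ at time $-n$ increase with $n$. Their limit lies between $w^-$ and $\varphi(x_1-ct)$ for $t\le t_0$, so it is an incoming front.

\emph{Upper bound.} Let $u$ be any incoming front and let $w$ be admissible. Choose $L$ such that $w\ge1-\delta$ for $x_1\le-L$, and then $t_1$ such that $u\le\delta$ for $x_1\ge-L$ and $t\le t_1$. For such $t$, wherever $u>w$, both values lie in $[0,\delta]$ or both lie in $[1-\delta,1]$. Hence $(u-w)^+$ is a subsolution of $\partial_t-\Delta+\gamma$, and $u(t,\cdot)-w\le e^{-\gamma(t-s)}$ for $s<t\le t_1$. Letting $s\to-\infty$ gives $u\le w$ for $t\le t_1$, and then for all $t$.

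\emph{Convergence.} After decreasing $t_0$, we can choose $m\in(\theta,1-e^{\kappa t_0})$ with $F(m)<0$. The solution of $z''+f(z)=0$ with $z(b)=m$, $z'(b)=0$ decreases to $0$ in a finite length, because $F>F(m)$ on $[0,m)$. We extend it by $m$ on the left and by $0$ on the right, and take $b$ so negative that $z\le w^-(t_0,\cdot)$. Each $z_a$ is a subsolution, so the solution of the Cauchy problem with datum $z_a$ increases to the smallest solution $V_a$ above $z_a$.

As $x_1\to-\infty$, any limit of translates of $V_a$ is a solution in a straight cylinder with values in $[m,1]$. It equals $1$, by comparison with $\dot y=f(y)$. So $V_a$ is admissible. By \eqref{past}, $u$ lies above some $z_a$ at some time, and $u\le V_a$ by the previous step. Thus $u(t,\cdot)\to V_a$, and $V_a$ lies below every admissible $w$. This identifies the limit independently of $u$. For the front constructed above we may take $a=0$.
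\end{proof}

We shall reach $u_\infty$ by monotone iteration. Let $G=K(K-\Delta)^{-1}$ act on $L^\infty(\Omega)$ with the Neumann condition, and put
\[
Tv=G\bigl(v+f(v)/K\bigr).
\]
Since $s+f(s)/K$ is nondecreasing, $T$ preserves order. A subsolution satisfies $v\le Tv$, and
\begin{equation}\label{Tsub}
v\le Tv\quad\Longrightarrow\quad Tv\text{ is a subsolution},
\end{equation}
because $-\Delta Tv=Kv+f(v)-KTv\le f(Tv)$. Consequently
\begin{equation}\label{vn}
v_n:=T^nz\quad\text{increases to }u_\infty.
\end{equation}

Minimality also has a variational consequence.

\begin{Lemma}\label{energy}
For every Lipschitz function $\eta:\R^N\to[0,1]$ with compact support, $u=u_\infty$ satisfies
\begin{equation}\label{E}
\int_\Omega\Bigl[\tfrac12u^2|\nabla\eta|^2+\bigl(\tfrac12\eta^2-\eta\bigr)uf(u)+F\bigl((1-\eta)u\bigr)-F(u)\Bigr]\ge0.
\end{equation}
\end{Lemma}

\begin{proof}
Let $J(v)=\int_\Omega\frac12|\nabla v|^2+F(v)$. We only use differences of $J$ between functions that agree outside a bounded set. Let $v$ minimise $J$ among the functions $0\le v\le u$ equal to $u$ outside a ball containing the support of $\eta$. For a test function $\xi$ and $t>0$, put $y=(v+t\xi-u)^+$. Then
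\[
J(v+t\xi)-J(v)=\bigl[J(\min(v+t\xi,u))-J(v)\bigr]+\bigl[J(u+y)-J(u)\bigr].
\]
The first bracket is nonnegative. The second is at least $-\frac K2t^2\int\xi^2$, since $u$ is a solution and $0\le y\le t\xi$. Dividing by $t$ and letting $t\to0$, we see that $v$ is a supersolution. It is admissible, so $v=u$.

Hence $J((1-\eta)u)\ge J(u)$. This is \eqref{E}, because the equation gives
\[
\int\nabla u\cdot\nabla(\eta u)=\int\eta uf(u),\qquad\int|\nabla(\eta u)|^2=\int u^2|\nabla\eta|^2+\eta^2uf(u).\qedhere
\]
\end{proof}

\section{Monotonicity properties}\label{sec:mono}
\subsection{Axial and radial monotonicity}
We use Kato's product formula \cite{Ka}. Let $a$ and $b$ be closed nonnegative quadratic forms on a Hilbert space whose domains have a dense intersection. If $A_t$, $B_t$, $S_t$ are the semigroups of $a$, $b$, $a+b$, then $(A_{t/n}B_{t/n})^n\to S_t$ strongly.

\begin{Lemma}\label{mono}
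If $v$ is bounded and monotone in a widening cylinder, so is $Gv$. Hence $T$ preserves monotone functions, and $v_n$ and $u_\infty$ are monotone.
\end{Lemma}

\begin{proof}
On $L^2(\Omega)$ take $a(v)=\int|\partial_1v|^2$ and $b(v)=\int|\nabla_{x'}v|^2$, with their maximal domains. Then $S_t$ is the Neumann heat semigroup of $\Omega$. The semigroup $A_t$ is the Neumann heat flow on each line or half-line $I(r)=\{x_1:h(x_1)>r\}$, and $B_t$ is the Neumann heat flow on each section $B'_{h(x_1)}$. All three act on bounded functions, preserve order and preserve constants. Let $0\le v\le1$ be monotone.

The flow on a line or half-line preserves nonincreasing functions, so $A_tv$ is nonincreasing in $x_1$. If $r_1<r_2$, then $I(r_2)\subset I(r_1)$. Being nonincreasing, $A_tv(\cdot,r_1)$ is a supersolution of the Neumann problem on $I(r_2)$. It starts above $v(\cdot,r_2)$, so $A_tv(\cdot,r_1)\ge A_tv(\cdot,r_2)$ there. Thus $A_tv$ is monotone.

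The flow on a ball or on $\R^{N-1}$ preserves radially nonincreasing functions, by the maximum principle for the radial derivative. If $x_1<y_1$, then $B'_{h(x_1)}\subset B'_{h(y_1)}$. Being radially nonincreasing, $B_tv(y_1,\cdot)$ is a subsolution of the Neumann problem on the smaller section. So it stays below $B_tv(x_1,\cdot)$, and $B_tv$ is monotone.

Let $P_n=(A_{t/n}B_{t/n})^n$ and let $\chi$ be the indicator function of $B_L$. We have
\[
|P_nv-S_tv|\le|P_n(\chi v)-S_t(\chi v)|+(1-P_n\chi)+(1-S_t\chi).
\]
Letting $n\to\infty$ and then $L\to\infty$ shows that $P_nv\to S_tv$ in $L^1_{loc}$. The distributional inequalities $\partial_1\le0$ and $\partial_r\le0$ pass to $S_tv$, and then to the continuous function $Gv=K\int_0^\infty e^{-Kt}S_tv\,dt$.
\end{proof}

\subsection{Rotational monotonicity in funnels}
Let $\Omega=\Fu_\ell(R,\alpha)$, with profile $h$, and let $0\le p\le\ell\sin\alpha$. Consider the point $P=(p,h(p))$ of the wall and the generator of rotations about it,
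\[
Y=(x_1-p)\,\partial_r-(r-h(p))\,\partial_1.
\]
If $\ell=0$, then $P$ is the corner and we put $\Sigma=\{x_1=0,\ r=R\}$. If $\ell>0$, we put $\Sigma=\emptyset$. Away from $\Sigma$ the boundary is uniformly $C^{1,1}$. So for $n\ge1$ the function $v_n$ is in $W^{2,q}_{loc}(\overline\Omega\setminus\Sigma)$ for all $q<\infty$, and its gradient is bounded outside any neighbourhood of $\Sigma$.

\begin{Lemma}\label{rot}
We have $Yv_n\le0$ in $\Omega$ for all $n$.
\end{Lemma}

\begin{proof}
We have $Yz\le0$, since $z'\le0$ and $r<R\le h(p)$ wherever $z'\ne0$. Assume $Yv_{n-1}\le0$, and write $g=v_{n-1}+f(v_{n-1})/K$, $v=v_n=Gg$ and $w=Yv$. Then $Yg\le0$.

The field $Y$ commutes with $\partial_1^2+\partial_r^2$, and
\[
Y\Bigl(\frac{\partial_rv}r\Bigr)=\frac{\partial_rw}r-\frac w{r^2}+\frac{h(p)\,\partial_1v}{r^2}.
\]
Applying $Y$ to $Kv-\Delta v=Kg$ and using Lemma \ref{mono}, we get
\begin{equation}\label{weq}
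Kw-\Delta w+\frac{N-2}{r^2}\,w=KYg+\frac{(N-2)h(p)}{r^2}\,\partial_1v\le0\quad\text{in }\Omega\cap\{r>0\}.
\end{equation}

On the axis, $w=h(p)\partial_1v\le0$. At a regular point $X$ of the wall, the Neumann condition and the monotonicity of $v$ give $\nabla v=-|\nabla v|(\cos\Theta,\sin\Theta)$. Therefore
\[
w(X)=-|\nabla v|\,(P-X)\cdot\nu\le0,
\]
because the region of the $(x_1,r)$ plane above the wall is convex and its closure contains $P$. If $\ell=0$, then $v$ is H\"older continuous at $P$, with some exponent $a>0$. The rescaled gradient estimate for $v-v(P)$ on discs of radius $|X-P|/4$ gives $|w(X)|\le C|X-P|^a$, so $w\to0$ at the corner. Finally, $|w|\le C(1+|x|)$.

For small $\kappa>0$, the function $E=\exp(\kappa\sqrt{1+|x|^2})$ satisfies $\Delta E\le KE$. For each $\eps>0$, $(w-\eps E)^+$ has compact support in $\Omega\cap\{r>0\}$. Testing \eqref{weq} with it shows that it vanishes. Hence $w\le0$.
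\end{proof}

\section{Comparison of the fronts in different domains}\label{sec:comp}
We write $u_\infty^h$ for the limit in $\Omega_h$. The first comparison moves the solution towards the axis.

\begin{Prop}[Thinning]\label{thin}
For every profile $h$ and every $s>0$,
\[
u_\infty^h(x_1,r)\le u_\infty^{h+s}(x_1,r+s)\quad\text{in }\Omega_h.
\]
In particular, blocking in $\Omega_{h+s}$ implies blocking in $\Omega_h$.
\end{Prop}

\begin{proof}
Let $w(x_1,r)$ be the right-hand side. It tends to $1$ as $x_1\to-\infty$, so by Proposition \ref{limit} it is enough to show that $w$ is a supersolution. By averaging, we need only consider test functions $\xi(x_1,r)$. The function
\[
\mu_\eps(r)=\min(1,r/\eps)\Bigl(\frac r{r+s}\Bigr)^{N-2}
\]
is nondecreasing and vanishes at $0$. Test the equation of $u_\infty^{h+s}$ with the function equal to $\mu_\eps(r)\xi(x_1,r)$ at $(x_1,r+s)$ and to $0$ at radii less than $s$. Integrating over $0<r<h(x_1)$, we obtain
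\[
\iint\bigl(\nabla w\cdot\nabla\xi-f(w)\xi\bigr)\min(1,r/\eps)\,r^{N-2}=-\iint\partial_rw\,\mu_\eps'\,\xi\,(r+s)^{N-2}.
\]
The right-hand side is nonnegative by Lemma \ref{mono}. Let $\eps\to0$.
\end{proof}

The second comparison removes a part of the domain.

\begin{Prop}[Cutting]\label{cut}
Let $\tilde h\le h$ be two profiles with inlet radius $R$. Assume one of the following.
\begin{enumerate}
\item[(a)] $\tilde h=\min(h,H)$ for some $H\ge R$.
\item[(b)] $\Omega_h=\Fu_\ell(R,\alpha)$ and, for some $p\in[0,\ell\sin\alpha]$, $\tilde h$ equals $h$ on $(-\infty,p]$ and is finite and concave on $(p,\infty)$.
\end{enumerate}
Then $u_\infty^h\le u_\infty^{\tilde h}$ in $\Omega_{\tilde h}$. In particular, complete invasion of $\Omega_h$ implies complete invasion of $\Omega_{\tilde h}$.
\end{Prop}

\begin{proof}
Let $v_n$ and $\tilde v_n$ be the iterates \eqref{vn} in the two domains. We claim that, for every test function $\xi$,
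\begin{equation}\label{restr}
\int_{\Omega_{\tilde h}}\nabla v_n\cdot\nabla\xi+Kv_n\xi\le\int_{\Omega_{\tilde h}}\bigl(Kv_{n-1}+f(v_{n-1})\bigr)\xi.
\end{equation}
The comparison principle then gives $v_n\le\tilde v_n$ by induction, and the result follows.

In case (a), test the equation of $v_n$ with $\xi\chi_\eps$, where $\chi_\eps=\min(1,(H-r)^+/\eps)$. By Lemma \ref{mono}, $\nabla v_n\cdot\nabla\chi_\eps\ge0$. Dropping this term and letting $\eps\to0$ gives \eqref{restr}.

In case (b), almost every point of $\partial\Omega_{\tilde h}$ is of one of two kinds. Either it lies on $\partial\Omega_h$, with the same normal, and then $\partial_\nu v_n=0$. Or it is a point $(x_1,\tilde h(x_1))$ with $x_1>p$ at which $\tilde h$ is differentiable. There, concavity gives $\tilde h'\le(\tilde h-h(p))/(x_1-p)$. By Lemmas \ref{mono} and \ref{rot},
\[
(1+\tilde h'^2)^{1/2}\,\partial_\nu v_n=\partial_rv_n-\tilde h'\,\partial_1v_n\le\frac{Yv_n}{x_1-p}\le0.
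\]
Green's formula now gives \eqref{restr} when $\xi$ vanishes near $\Sigma$. This restriction can be removed, since $\Sigma$ has codimension two and hence zero capacity.
\end{proof}

\section{Complete invasion and the dichotomy}\label{sec:dich}
We begin with a refinement of the sliding ball argument of \cite{BBC}.

\begin{Lemma}\label{slide}
Let $\Omega$ be either $\R^N$, or a widening cylinder such that $r\ge R_0\sin\Theta$ almost everywhere on $\partial\Omega$. If a solution $v$ tends to $1$ as $x_1\to-\infty$, locally uniformly in $x'$, then $v(x_1,0)\ge\zeta(0)$ for all $x_1$.
\end{Lemma}

\begin{proof}
Let $\zeta_a=\zeta(\cdot-ae_1)$, and let $x\in\partial\Omega$ satisfy $(x-ae_1)\cdot\nu<0$. This means that $(x_1-a)\sin\Theta>r\cos\Theta$, so that $|x-ae_1|>r/\sin\Theta\ge R_0$. Hence $\partial_\nu\zeta_a\le0$ on $\partial\Omega$, and $\zeta_a$ is a subsolution for every $a$.

The set of those $a$ for which $v\ge\zeta_a$ is closed and contains all very negative $a$. For $a$ in this set, $v-\zeta_a$ is a nonnegative, nonzero supersolution of $K-\Delta$. By the weak Harnack inequality it has a positive lower bound on bounded sets. So the set is also open, and it equals $\R$.
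\end{proof}

We shall use the following compactness property. Let $h_n$ be translates of profiles, converging almost everywhere to a profile or to a constant $h$, with $0<h\le\infty$. Let $u_n$ be monotone solutions in $\Omega_{h_n}$ satisfying \eqref{E}. Then a subsequence converges locally uniformly in $\Omega_h$ to a monotone solution satisfying \eqref{E}. Indeed, Caccioppoli's inequality bounds $\mathbf 1_{\Omega_{h_n}}\nabla u_n$ in $L^2_{loc}(\R^N)$, so the weak formulation passes to the limit. Inequality \eqref{E} passes to the limit by dominated convergence.

\begin{Lemma}\label{liouville}
Let $0<H\le\infty$. A monotone solution $v$ in $\R\times B'_H$ that satisfies \eqref{E} is identically $0$ or identically $1$.
\end{Lemma}

\begin{proof}
Suppose first that $v=U(r)$ and $U\not\equiv1$. Put $s=\lim_{r\to H}U(r)<1$ and $e(U)=\frac12Uf(U)+F(U)$. The integrand of \eqref{E} equals $-e(U)$ where $\eta=1$, and it is always $O(U^2(1+|\nabla\eta|^2))$. Take $\eta=\eta_1(x_1)\eta_2(x')$, where $\eta_1$ is a cut-off of a longer and longer interval. Dividing by the length of this interval, we find that \eqref{E} holds on $B'_H$ for $\eta_2$.

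If $H<\infty$, then $U'(H)=0\le U''(H)$. So $f(s)\le0$, $s\le\theta$ and $F(s)\ge0$. The choice $\eta_2=1$ gives
\begin{equation}\label{eneg}
\int_{B'_H}e(U)\le0.
\end{equation}
If $H=\infty$, then $s\in\{0,\theta\}$, and we let $\eta_2$ be a cut-off of $B'_L$ supported in $B'_{L+1}$, with $L\to\infty$. The case $s=\theta$ is impossible, because $e(\theta)=F(\theta)>0$. So $s=0$, the functions $U$ and $U'$ decay exponentially, and \eqref{eneg} holds again.

With $d=N-1$, the equation gives the Pohozaev identity
\[
\Bigl(r^d\bigl(\tfrac12U'^2-F(U)\bigr)\Bigr)'=r^{d-1}\Bigl(U'^2-d\bigl(\tfrac12U'^2+F(U)\bigr)\Bigr).
\]
Since $\int Uf(U)=\int|\nabla U|^2$, it follows that
\[
\int_{B'_H}e(U)=\frac1d\int_{B'_H}|\nabla U|^2+|B'_H|\,F(s),
\]
where the last term is absent if $H=\infty$. By \eqref{eneg}, $U\equiv s=0$.

In general, the limits of $v$ as $x_1\to\pm\infty$ are of the form just treated, so each of them is $0$ or $1$. If they are equal, $v$ is constant. Otherwise $v\to1$ at $-\infty$ and $v\to0$ at $+\infty$. For $H=\infty$ this contradicts Lemma \ref{slide}. For $H<\infty$, $v$ is admissible in a straight cylinder. There $\varphi(x_1-ct)$ is an incoming front, so Proposition \ref{limit} gives $v\equiv1$, again a contradiction.
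\end{proof}

\begin{proof}[Proof of Theorem \ref{dichotomy}]
By Lemma \ref{mono}, $u_\infty$ is monotone. By Lemmas \ref{energy} and \ref{liouville}, its translates $u_\infty(\cdot+ne_1)$ converge to $0$ or to $1$ in $\R\times B'_{h(+\infty)}$. In the first case the front is blocked, since $u_\infty(x_1,r)\le u_\infty(x_1,0)$. In the second case $u_\infty\equiv1$, by monotonicity in $x_1$.
\end{proof}

Together with Lemma \ref{slide}, this gives a criterion for invasion.

\begin{Cor}\label{invade}
If $r\ge R_0\sin\Theta$ almost everywhere on $\partial\Omega$, and in particular if $R\ge R_0$, the invasion is complete.
\end{Cor}

The next proposition decides what happens at the thresholds. Results of this type for other classes of domains are in \cite{HZ,BHM2}.

\begin{Prop}[Blocking is a closed property]\label{closed}
Let the profiles $h_n$ converge almost everywhere to a profile $h$. Assume that, whenever $a_n\to+\infty$, a subsequence of $h_n(a_n+\cdot)$ converges pointwise to a constant in $(0,+\infty]$. If the front is blocked in every $\Omega_{h_n}$, it is blocked in $\Omega_h$.
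\end{Prop}

\begin{proof}
Suppose not, so that $u_\infty^h\equiv1$. Along a subsequence, $u_n=u_\infty^{h_n}$ converges to a solution in $\Omega_h$. This solution lies above $z$, so it equals $1$ by Proposition \ref{limit}. Choose $a_n$ with $u_n(a_n,0)=1/2$. Then $a_n\to+\infty$. A subsequence of $u_n(\cdot+a_ne_1)$ converges to a function as in Lemma \ref{liouville} which takes the value $1/2$. This is impossible.
\end{proof}

\section{Blocking by a narrow inlet and the sharp thresholds}\label{sec:block}
\subsection{A blocking criterion}
The following criterion involves a single value of the profile.

\begin{Prop}\label{block}
There is $\eps>0$, depending only on $N$ and $f$, such that the front is blocked whenever $R\le\eps\min(h(\eps),\eps)$.
\end{Prop}

\begin{proof}
Let $\eps\in(0,1)$ and $H=\min(h(\eps),\eps)$. Suppose that $R\le\eps H$ and that the invasion is complete. By Proposition \ref{cut}\,(a) we may replace $h$ by $\min(h,H)$. Then $h\le H$ everywhere and $h=H$ on $[\eps,\infty)$. Below, $C$ depends only on $N$ and $f$, and $M=\max_{[0,1]}|f|$.

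We first find a monotone subsolution $v$ with
\begin{equation}\label{level}
v(2\eps,0)=\delta.
\end{equation}
Consider the functions $Tz_a$, with $a$ decreasing from $+\infty$ to $0$. Follow them by the functions $T((1-\tau)v_{n-1}+\tau v_n)$, for $\tau\in[0,1]$ and $n=1,2,\dots$. All of them are monotone. They are subsolutions by \eqref{Tsub}, because $v_{n-1}\le y\le v_n$ implies $y\le Tv_{n-1}\le Ty$. Along this path the value at $(2\eps,0)$ moves continuously from $0$ to $1$, which gives \eqref{level}.

Let $\bar v(x_1)$ be the mean of $v$ on the section $B'_{h(x_1)}$, and let $Q(x_1)=-\int_{B'_{h(x_1)}}\partial_1v\,dx'$ be the flux. Testing with functions of $x_1$ gives
\begin{equation}\label{flux}
Q'\le\int_{B'_{h(x_1)}}f(v)\,dx'
\end{equation}
in the sense of distributions. For $x_1<0$ we have $Q=-|B'_R|\bar v'$, so $Q\le|B'_R|$ at some point of $(-1,0)$. For $\eps<x_1<3\eps$ it follows that
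\[
|B'_H|\,|\bar v'|=Q\le(1+M)|B'_R|+3\eps M|B'_H|,\qquad\text{hence}\quad|\bar v'|\le C\eps.
\]
For $x_1\ge2\eps$ we have $v\le\delta$, so \eqref{flux} gives $\bar v''\ge\gamma\bar v$. The function $\bar v'+\sqrt\gamma\,\bar v$ is bounded above and would grow exponentially if it were positive somewhere. Thus $\sqrt\gamma\,\bar v(2\eps)\le|\bar v'(2\eps)|\le C\eps$, and so $\bar v(\eps)\le C\eps$.

The ball of radius $H$ centred at $(2\eps,0)$ lies in $(\eps,3\eps)\times B'_H$, and $-\Delta v\le M$ there. The mean value inequality and monotonicity give
\[
\delta=v(2\eps,0)\le C\bar v(\eps)+CH^2\le C\eps.
\]
This is false for small $\eps$. Theorem \ref{dichotomy} then shows that the front is blocked.
\end{proof}

\subsection{The critical radius and the critical angle}
From now on in this section, $\eps$ is the constant of Proposition \ref{block}.

\begin{proof}[Proof of Theorem \ref{radius}]
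After a translation we may assume that $g>0$ on $(0,\infty)$. Let $\mathcal B$ be the set of radii $R>0$ for which the front is blocked in $\Omega_{R+g}$. By Proposition \ref{block}, it contains every $R\le\eps\min(g(\eps),\eps)$. By Corollary \ref{invade}, it contains no $R\ge R_0$. By Proposition \ref{thin}, it contains $(0,R]$ whenever it contains $R$. It is closed in $(0,\infty)$ by Proposition \ref{closed}. Hence $\mathcal B=(0,R_c(g)]$ with $0<R_c(g)<R_0$. For larger $R$ the invasion is complete by Theorem \ref{dichotomy}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{angle}]
Write the profile of $\Fu_\ell(R,\alpha)$ as $R+g_\alpha$, and put $\rho_\ell(\alpha)=R_c(g_\alpha)$.

Let $\alpha<\alpha'$. Then $g_\alpha\le g_{\alpha'}$, the two functions agree up to $p=\ell\sin\alpha$, and $g_\alpha$ is affine beyond $p$. By Proposition \ref{cut}\,(b), complete invasion of $\Fu_\ell(R,\alpha')$ implies that of $\Fu_\ell(R,\alpha)$. So $\rho_\ell$ is nondecreasing. By Proposition \ref{closed}, the set $\{R\le\rho_\ell(\alpha)\}$ is closed in $(0,\infty)\times(0,\pi/2]$. So $\rho_\ell$ is upper semicontinuous, and therefore right-continuous.

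Since $\Theta\le\alpha$ on the wall, Corollary \ref{invade} gives $\rho_\ell(\alpha)<R_0\sin\alpha$. On $[\eps/2,\eps]$ the slope of the wall is at least the smaller of $\tan\alpha$ and a positive constant depending on $\ell$ and $\eps$. So $g_\alpha(\eps)$ is at least a constant times $\sin\alpha$, and Proposition \ref{block} gives the lower bound.

Finally, for $R\le\rho_\ell(\pi/2)$, take $\alpha_c=\min\{\alpha:\rho_\ell(\alpha)\ge R\}$. The minimum exists and is positive, by right-continuity and the upper bound.
\end{proof}

\begin{proof}[Proof of Corollary \ref{convex}]
Either $\Omega=\Fu_0(R,\pi/2)$, or the profile of $\Omega$ is finite and concave on $(0,\infty)$. In the second case Proposition \ref{cut}\,(b), with $\ell=p=0$, compares $\Omega$ with any funnel $\Fu_0(R,\alpha)$ containing it. The angle $\pi/2$ is always allowed. The funnels themselves are convex for $x_1>0$, so the bounds are optimal.
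\end{proof}

\section{Abrupt widening and dilations}\label{sec:step}
\subsection{The critical curve}
\begin{proof}[Proof of Theorem \ref{step}\,(i)]
Suppose that the front is blocked in $\St(R,H)$. By Proposition \ref{cut}\,(a), it is blocked in $\St(R,H')$ for $H'>H$. By Proposition \ref{thin}, it is blocked in $\St(R-s,H-s)$ for $0<s<R$. Combining the two, it is blocked in $\St(R-s,H)$.

For fixed $H$, blocking holds for small $R$ by Proposition \ref{block}, and it is a closed property by Proposition \ref{closed}. It fails for $R=H$ and for $R\ge R_0$. So the blocked radii form an interval $(0,\sigma(H)]$ with $\sigma(H)<\min(H,R_0)$. The first two implications give $\sigma(H)-s\le\sigma(H-s)\le\sigma(H)$ for $0<s<H$.
\end{proof}

In the rest of the section $H=\eps$ is small and $R=k\eps$. After rescaling, the stationary problem becomes
\begin{equation}\label{scaled}
-\Delta u=\eps^2f(u)\ \text{ in }S=\St(k,1),\qquad\partial_\nu u=0\ \text{ on }\partial S.
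\end{equation}
We put $A_-=|B'_k|$ and $A_+=|B'_1|$, the sign $\pm$ referring to the sign of $x_1$. For a function $y$ on $S$, we denote by $\bar y(x_1)$ its mean on the sections, and we put
\[
\tilde y=y-\bar y,\qquad j(y)=\bar y(0^+)-\bar y(0^-).
\]

\subsection{Invasion in thin domains}
\begin{Lemma}\label{thininv}
If $k_*<k<1$, the invasion of $\St(k\eps,\eps)$ is complete for all small $\eps$.
\end{Lemma}

\begin{proof}
Suppose that the front is blocked along a sequence $\eps\to0$, and let $u$ be the rescaled limit $u_\infty$. Caccioppoli's inequality, with a cut-off of length $1/\eps$, gives $\int_{S\cap\{|x_1-a|<2\}}|\nabla u|^2\le C\eps$ for all $a$. By Poincar\'e's inequality and local boundedness, the oscillation of $u$ on $S\cap\{|x_1-a|<1\}$ is at most $C\sqrt\eps$.

The function $y(s)=\bar u(s/\eps)$ is nonincreasing and goes from $1$ to $0$. Testing \eqref{scaled} with functions of $x_1$ gives
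\[
y''+f(y)=O(\sqrt\eps)\ \text{ for }s\ne0,\qquad A_-y'(0^-)=A_+y'(0^+).
\]
Also $y(0^-)-y(0^+)=O(\sqrt\eps)$, and $y'\to0$ at infinity. We multiply by $y'$ and integrate on each half-line. Since $\int|y'|\le1$, we get
\[
\tfrac12y'(0^-)^2=F(y(0^-))-F(1)+O(\sqrt\eps),\qquad\tfrac12y'(0^+)^2=F(y(0^+))+O(\sqrt\eps).
\]
Let $m=A_+/A_-=k^{1-N}>1$. In the limit, there is $s_0\in[0,1]$ with $F(s_0)-F(1)=m^2F(s_0)$. Hence $-F(1)\le(m^2-1)F(\theta)$, that is, $m\ge p_-/p_+$. By \eqref{kstar} this means $k\le k_*$, a contradiction.
\end{proof}

\subsection{Construction of a supersolution beyond the one-dimensional threshold}
We need two correctors. The constants below are uniform for $k_*\le k\le k_1:=(1+k_*)/2$.

Let $X$ be the Hilbert space of functions on $S$ with gradient in $L^2$, modulo constants. The Poincar\'e and trace inequalities give $\|\tilde y\|_{L^2}+|j(y)|\le C\|\nabla y\|_{L^2}$. So there are $\psi_1,\chi\in X$ such that
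\[
\int_S\nabla\psi_1\cdot\nabla y=j(y),\qquad\int_S\nabla\chi\cdot\nabla y=\int_S\tilde\psi_1\tilde y\qquad\text{for all }y\in X.
\]
Testing with functions of $x_1$ shows that $\bar\psi_1$ and $\bar\chi$ are constant on each side of $0$. Put $\psi=\psi_1+x_1/A_\pm$. For compactly supported $y$ we have $\int_S\partial_1y/A_\pm=-j(y)$. Thus, with Neumann conditions on $\partial S$,
\[
\Delta\psi=0,\qquad\bar\psi'=1/A_\pm,\qquad-\Delta\chi=\tilde\psi.
\]
The functions $\tilde\psi$ and $\tilde\chi$ have zero mean on each section. Separation of variables in the two half-cylinders and local boundedness near the junction give a constant $\kappa>0$ such that
\begin{equation}\label{decay}
|\tilde\psi|+|\tilde\chi|\le Ce^{-2\kappa|x_1|}.
\end{equation}

The number $\mu=j(\psi)=\|\nabla\psi_1\|^2_{L^2}$ is the extra resistance of the junction. It is the square of the norm of $j$ on $X$, so it is bounded above. It is also bounded below by a positive constant. To see this, evaluate $j$ on the function equal to $0$ for $x_1<0$ and to $b(x')(1-x_1)^+$ for $x_1>0$, where $b\ge0$ is a fixed nonzero smooth function supported in $\{k_1<r<1\}$.

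\begin{Lemma}\label{thinblock}
If $f'(\theta)>0$, there is $c_0>0$ such that, for all small $\eps$, the front is blocked in $\St(k\eps,\eps)$ with $k=k_*+c_0\eps^2$.
\end{Lemma}

\begin{proof}
Let $c_0\in(0,1)$ and $\Lambda>0$ be constants to be chosen, and put
\[
q=A_+p_+-c_0\eps^2,\qquad s=\eps q\mu+\eps^3qf'(\theta)j(\chi).
\]
For small $\eps$, the ratio $s/\eps$ lies between two positive constants. Let $V$ be the decreasing solution of $V''+f(V)=0$ on $\R\setminus\{0\}$ given by
\begin{align*}
V'&=-\sqrt{2(F(V)-F(1))}\ \text{ on }(-\infty,0),&V(0^-)&=\theta+s,\\
V'&=-\sqrt{2F(V)}\ \text{ on }(0,\infty),&V(0^+)&=\theta.
\end{align*}
Then $V(-\infty)=1$, $V(+\infty)=0$ and $V'(0^+)=-p_+$. Moreover $V'(0^-)^2=p_-^2-f'(\theta)s^2+O(s^3)$. So there is $c_1>0$, independent of $c_0$ and $\Lambda$, such that
\begin{equation}\label{gain}
|V'(0^-)|\le p_--c_1\eps^2.
\end{equation}
Define
\[
w=V(\eps x_1)-\eps q\tilde\psi-\eps^3qf'(\theta)\tilde\chi-\Lambda\eps^4e^{-\kappa|x_1|}.
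\]
Both $V(\eps x_1)$ and $1-V(\eps x_1)$ are at least $C^{-1}e^{-C\eps|x_1|}$. By \eqref{decay}, for small $\eps$ we have $0<w<1$, and $w$ tends to $1$ at $-\infty$ and to $0$ at $+\infty$. We show that $w$ is a supersolution of \eqref{scaled}.

\emph{Away from the junction.} For $x_1\ne0$, with $V=V(\eps x_1)$,
\[
-\Delta w=\eps^2f(V)-\eps^3qf'(\theta)\tilde\psi+\Lambda\kappa^2\eps^4e^{-\kappa|x_1|}.
\]
Since $f'$ is Lipschitz, $|f'(V)-f'(\theta)|\le C\eps(1+|x_1|)$. Taylor's formula and \eqref{decay} give
\[
\eps^2f(w)\le\eps^2f(V)-\eps^3qf'(\theta)\tilde\psi+(C_1+o(1))\eps^4e^{-\kappa|x_1|}.
\]
Here $C_1$ is independent of $\Lambda$, and $o(1)\to0$ as $\eps\to0$ for fixed $\Lambda$. We fix $\Lambda=(C_1+1)/\kappa^2$. Then $-\Delta w\ge\eps^2f(w)$ for $x_1\ne0$ and small $\eps$.

\emph{At the junction.} Write $w=g(x_1)-\eps q\psi-\eps^3qf'(\theta)\chi$, where
\[
g=V(\eps x_1)+\eps q\bar\psi+\eps^3qf'(\theta)\bar\chi-\Lambda\eps^4e^{-\kappa|x_1|}.
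\]
The choice of $s$ makes $g$ continuous, so $w\in H^1_{loc}(\overline S)$. The functions $\psi$ and $\chi$ solve their equations in all of $S$, with the Neumann condition. For a test function $\xi$,
\[
\int_S\nabla g\cdot\nabla\xi=-\int_{S\cap\{x_1\ne0\}}g''\xi+g'(0^-)\int_{B'_k}\xi(0,\cdot)-g'(0^+)\int_{B'_1}\xi(0,\cdot).
\]
It therefore remains to check that $g'(0^+)\le0\le g'(0^-)$. First,
\[
\eps^{-1}g'(0^+)=-p_++\frac q{A_+}+\Lambda\kappa\eps^3=-\frac{c_0\eps^2}{A_+}+\Lambda\kappa\eps^3.
\]
Next, $p_+k_*^{1-N}=p_-$ gives $q/A_-\ge p_--Cc_0\eps^2$. By \eqref{gain},
\[
\eps^{-1}g'(0^-)=-|V'(0^-)|+\frac q{A_-}-\Lambda\kappa\eps^3\ge(c_1-Cc_0)\eps^2-\Lambda\kappa\eps^3.
\]
We fix $c_0<c_1/C$. Both signs are then correct for small $\eps$.

Thus $w(\cdot/\eps)$ is an admissible supersolution in $\St(k\eps,\eps)$ that tends to $0$ at $+\infty$. By Proposition \ref{limit}, the front is blocked.
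\end{proof}

\begin{proof}[Proof of Theorem \ref{step}\,(ii) and (iii)]
Lemma \ref{thininv} gives $\limsup_{H\to0}\sigma(H)/H\le k_*$, and Lemma \ref{thinblock} gives $\sigma(H)\ge k_*H+c_0H^3$ for small $H$. This is (ii).

Fix such a small $H=\lambda_0$ and put $k=\sigma(\lambda_0)/\lambda_0$, so that $k_*<k<1$. The front is blocked in $\lambda_0\St(k,1)$. The invasion of $\lambda\St(k,1)$ is complete for small $\lambda$ by Lemma \ref{thininv}, and for $\lambda\ge R_0/k$ by Corollary \ref{invade}. This is (iii).
\end{proof}

\end{document}
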